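# A strategy for doubling the effective lattice size in spin-glass simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three-dimensional Heisenberg spin glass are limited by boundary effects and by sample fluctuations. A current strategy meets them with a large periodic lattice and many real replicas. We improve it by joining the replicas, eight at a time, into lattices of side $2L$ with couplings of period $L$. The number of spin updates is unchanged. We prove that the largest finite-size error in the axial spin-glass correlation profile is then of order $T^{-2L}$ instead of $T^{-L}$ in the high-temperature expansion, both in equilibrium and after a heat-bath quench. For 72 replicas the error bar grows by less than 6%. In equilibrium, a fluctuating $O(3)$ twist gives the same gain without joining replicas. We also derive the exact dependence of the statistical error on the replica number. It shows that the sample fluctuation does not vanish for infinitely many replicas, even when there is no boundary effect.

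## I. Introduction

A spin glass (SG) is a magnet with random competing interactions [1]. Most of what is known about it in three dimensions comes from Monte Carlo simulations. They are hard because relaxation is slow, the lattices are small, and the data vary from sample to sample.

The Heisenberg model shows the consequences. Kawamura proposed in 1992 that its chirality freezes at a higher temperature than its spins [2]. In 2009, two simulations reached opposite conclusions on whether the chiral-glass (CG) and SG transitions coincide [3,4]. Nakamura later obtained $T_{\rm SG}=T_{\rm CG}=0.140(2)$ [5]. Ogawa, Uematsu, and Kawamura then obtained $T_{\rm CG}=0.142(1)$ and $T_{\rm SG}=0.131^{+0.001}_{-0.006}$ [6].

Nakamura traced the difficulties to the periodic boundary. His strategy was to keep the lattice much larger than the correlation length and to average over $m\simeq70$ real replicas. He reported that the sample deviation then vanishes as $1/m$, so that the error is inversely proportional to the cost. He left open the problem of finding a boundary condition suited to the SG state. The Janus Collaboration also used many replicas [7], and the resulting error has been fitted with an empirical exponent [8].

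Other boundary conditions have been tried. Thermal boundary conditions sum over periodic and antiperiodic signs [9,10]. Twists have been optimized for XY spin glasses [11] and averaged for fermions [12]. Huse and Ko tiled the infinite plane with one sample [13], and rewired copies of a lattice are used in loop expansions [14]. Iyer, Srednicki, and Rigol compared finite-size errors of clean systems by their order in the high-temperature expansion [15]. We adopt their criterion.

In this paper we give two boundary conditions that are provably more accurate, by this criterion, than periodic and thermal ones. We also replace the empirical error laws by exact formulas. We report no simulation, and we do not decide whether $T_{\rm SG}=T_{\rm CG}$.

Section II defines the model. Section III analyzes the existing strategy, and Sec. IV introduces ours. The main theorems are proved in Sec. V. Section VI compares the methods and states the limits of the results.

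## II. Model and observables

Unit vectors $\mathbf S_x$ on the simple cubic lattice interact through

$$
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\,\mathbf S_x\cdot\mathbf S_y .\tag{1}
$$

The couplings are independent and symmetric, with unit variance and finite moments. Gaussian couplings give the model of Ref. [5]. We put $\beta=1/T$ and $N=L^3$, with $L\ge4$ even.

A finite lattice has couplings of period $L$ and spins that satisfy

$$
\mathbf S_{x+\Lambda e_\mu}=R_\mu\mathbf S_x,\qquad \mu=1,2,3,\tag{2}
$$

with commuting $R_\mu\in O(3)$. The periodic lattice has $\Lambda=L$ and $R_\mu=1$. The thermal boundary condition has $\Lambda=L$ and treats $R_\mu=\pm1$ as thermal variables.

A *layer* is the set of bonds between two adjacent lattice planes. We may choose any one layer in each direction as a *seam*. The rest of the lattice is then an open box, and $R_\mu$ enters $\mathcal H$ only through the seam bonds.

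A run starts from independent uniform spins and updates the two sublattices alternately, for $\tau$ half-sweeps. We call the dynamics *local* if:

- each update uses only the six neighbors, their values of $\beta J$, and fresh random numbers;
- each update is $O(3)$-covariant and preserves the Gibbs measure;
- the first half-sweep is a heat-bath update.

This includes mixtures of heat-bath, over-relaxation, and Metropolis updates. The symbol $\langle\cdot\rangle$ denotes the equilibrium average or the average over runs, and $[\cdot]$ denotes the sample average.

The correlation functions are $f=[\langle O\rangle^2]$, averaged over positions and orientations. Here

$$
O=\mathbf S_x\cdot\mathbf S_{x+r}\ \ ({\rm SG}),\qquad O=\kappa_{x,\mu}\kappa_{x+r,\mu}\ \ ({\rm CG}),\tag{3}
$$

and $\kappa_{x,\mu}=\mathbf S_{x+e_\mu}\cdot(\mathbf S_x\times\mathbf S_{x-e_\mu})$. Let $X$ be the set of sites on which $O$ depends.

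For equilibrium and for pure heat-bath dynamics, $\langle O\rangle$ is a smooth function of the variables $K_e=\beta J_e$, with bounded derivatives of every order. Write its Taylor series as $\sum_n c(n)K^n$. A *monomial* $n$ assigns a multiplicity to each bond. The high-temperature series is

$$
f\sim\sum_{n,n'}c(n)\,c(n')\,[J^{n+n'}]\,\beta^{|n|+|n'|}.\tag{4}
$$

We call $|n|+|n'|$ the *degree* of the pair. The coefficient $c(n)$ can be computed with all bonds outside the support of $n$ removed. On $\mathbb Z^3$, and on finite lattices with fixed $R_\mu=\pm1$, a nonzero $c(n)$ has the following properties.

**(a)** Every connected component of the support meets $X$. Other components are independent of $O$.

**(b)** The total multiplicity at a site is odd exactly when $O$ is odd in that spin. This follows by inverting the spin together with its six couplings.

**(c)** In equilibrium, no single bond of the support cuts off a part that misses $X$. By isotropy, integrating out such a part gives a constant.

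By (a), Eq. (4) defines a series $f_\infty$ on $\mathbb Z^3$ with finitely many terms in each order. The finite-size error is $\Delta f=f-f_\infty$. A statement $\Delta f=O(\beta^k)$ means that the two series agree below order $k$.

A layer is *inner* if $X$ has sites on both sides of it, and *outer* otherwise. It is *odd* if $O$ changes sign when all spins on one side are inverted, and *even* otherwise. Outer layers are even.

Let $D_\mu$ count the inner layers in direction $\mu$, and let $D'_\mu$ count the even ones among them. Put $D=\max D_\mu$ and $D'=\max D'_\mu$, and assume $D<L$. For SG, $D=|r|_\infty$ and $D'=0$. For CG along an axis, $D\le|r|+2$ and $D'\le2$. We define

$$
k=\begin{cases}4L-2D-2D'&\text{in equilibrium,}\\ 2L-2D'&\text{for heat-bath dynamics.}\end{cases}\tag{5}
$$

## III. Difficulties in spin-glass simulations

### A. Finite-size effects

A finite lattice repeats both its couplings and its spins. We first show that repeating the couplings does little harm.

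Two bonds are *equivalent* if they differ by a vector in $L\mathbb Z^3$. A pair $(n,n')$ on $\mathbb Z^3$ is *small* if the box enclosing $X$ and both supports spans fewer than $L$ layers in every direction.

**Lemma 1.** *For independent couplings on $\mathbb Z^3$, and also for $L$-periodic ones, every nonzero term of Eq. (4) with degree below $k$ comes from a small pair.*

*Proof.* In either ensemble, a nonzero term has even total multiplicity on each equivalence class of bonds. Suppose that the box spans at least $L$ layers in direction $\mu$. Choose $L$ consecutive layers of the box that include all the inner ones. They are distinct modulo $L$.

By (b), each odd layer is used by both $n$ and $n'$. By (a) and (b), each chosen outer layer is used by one of them with positive even multiplicity. The bonds in direction $\mu$ therefore contribute at least $2(L-D'_\mu)$ to the degree. This proves the dynamic case.

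In equilibrium, two such directions give a degree of at least $4L-4D'\ge k$. Suppose there is only one. By (c), each chosen outer layer contains two different bonds of the same monomial. They are inequivalent, because the box is shorter than $L$ in the transverse directions. Each of their classes has multiplicity at least two. The degree is thus at least

$$
4(L-D_\mu)+2(D_\mu-D'_\mu)\ge k.\qquad\square
$$

A monomial on a finite lattice *wraps* if it uses every outer layer in some direction. If it does not wrap, put the seams on empty outer layers. The $R_\mu$ then drop out. By (a), a monomial with nonzero coefficient lifts uniquely to $\mathbb Z^3$, with the same coefficient.

Both members of every small pair arise in this way. A small pair contains no two equivalent bonds, so it has the same average in both ensembles. Lemma 1 now gives the following.

**Corollary 2.** *Below order $k$, $\Delta f$ is the sum of the terms in which $n$ or $n'$ wraps.*

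These terms are the leading error of the existing boundary conditions.

**Proposition 3.** *Consider the SG correlation at distance $0<r<L$ along an axis. On the periodic lattice, in equilibrium or after $\tau>L$ heat-bath half-sweeps,*

$$
\Delta f_{\rm SG}=(\beta^2/9)^{L-r}\,\{1+O(\beta^2)\}.\tag{6}
$$

*With thermal boundary conditions, in equilibrium,*

$$
\Delta f_{\rm SG}=4\,(\beta^2/9)^{r}(\beta^2/15)^{L-r}\,\{1+O(\beta^2)\}.\tag{7}
$$

*Proof.* On both lattices, $n+n'$ must be even on every bond.

On the periodic lattice, a wrapping pair therefore has degree at least $2(L-r)$. By (b), equality requires both monomials to be the straight path from $r$ to $L$. Its equilibrium coefficient is $3^{-(L-r)}$.

The heat-bath coefficient is the same. Indeed, updating an end spin replaces it on average by $K/3$ times its neighbor, to first order. Going backward in time, the two ends meet within $L-r+1$ half-sweeps. This proves Eq. (6).

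With thermal signs, place the seam on any layer and change its sign. This shows that each monomial is even on outer layers and odd on inner layers. A wrapping pair thus has degree at least $2L$.

At equality there are no transverse bonds. One monomial is the straight path from $0$ to $r$. The other is this path together with one doubled bond in each outer layer. These bonds must close the ring, since on a forest the correlation depends only on the connecting path.

On the ring, expand each bond weight in Legendre polynomials. The normalized coefficients are $\lambda_1=K/3+\cdots$ and $\lambda_2=K^2/15+\cdots$. Let $a_\ell$ and $b_\ell$ be the products of $\lambda_\ell$ along the inner and outer arcs. The sign average removes the odd $b_\ell$, and

$$
\langle\mathbf S_0\cdot\mathbf S_r\rangle=\frac{a_1+2a_1b_2+3a_3b_2+\cdots}{1+5a_2b_2+\cdots}.
$$

The term $4a_1^2b_2$ in its square gives Eq. (7). $\square$

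Equation (6) is the familiar periodic image [7], which lifts the profiles of Ref. [5]. At $r=L/2$ it has order $\beta^L$ and is as large as the signal.

### B. Sample dependences

On the periodic lattice, the susceptibility is estimated from $m$ independent replicas by

$$
\hat\chi=\frac{2}{m(m-1)}\sum_{A<B}Q^{AB},\qquad Q^{AB}=\sum_{\alpha=1}^{g}(Y_\alpha^{AB})^2 .\tag{8}
$$

For SG, $g=9$ and $Y^{AB}_{\mu\nu}=N^{-1/2}\sum_xS^A_{x\mu}S^B_{x\nu}$. For CG, $g=1$ and $Y^{AB}=(3N)^{-1/2}\sum_{x,\mu}\kappa^A_{x,\mu}\kappa^B_{x,\mu}$. Put $\chi_J=\langle\hat\chi\rangle$ and $\chi=[\chi_J]$. Variances refer to both the sample and the run.

**Theorem 4.** *Take any local dynamics, any $T>0$, and $L\ge8\tau+10$. Then $\chi$ does not depend on $L$, and*

$$
{\rm Var}\,\hat\chi=\frac{4\chi^2}{g\,m(m-1)}+\frac1N\left(a+\frac{4b}{m}+\frac{2c}{m(m-1)}\right),\tag{9}
$$

*where $a\ge0$, $b\ge0$, and $c$ do not depend on $L$ or $m$.*

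*For Gaussian couplings, and for every $L$, $m$, and $\tau$, as well as in equilibrium,*

$$
{\rm Var}\,\hat\chi\ \ge\ {\rm Var}\,\chi_J\ \ge\ \frac{1}{6N}\left(T\frac{\partial\chi}{\partial T}\right)^2 .\tag{10}
$$

*Moreover, for Gaussian couplings and $\tau\ge1$, the SG constant $a=N\,{\rm Var}\,\chi_J$ is strictly positive.*

*Proof.* We use Hoeffding's decomposition [16],

$$
Q^{AB}=\chi_J+Q_1^A+Q_1^B+Q_2^{AB}.
$$

Here $Q_1^A$ is the mean of $Q^{AB}-\chi_J$ over replica $B$. All the terms are uncorrelated, so

$$
{\rm Var}\,\hat\chi={\rm Var}\,\chi_J+\frac4m{\rm Var}\,Q_1+\frac{2}{m(m-1)}{\rm Var}\,Q_2.\tag{11}
$$

The three variances are determined by

$$
\begin{aligned}
{\rm Cov}(Q^{12},Q^{34})&={\rm Var}\,\chi_J,\\
{\rm Cov}(Q^{12},Q^{13})&={\rm Var}\,\chi_J+{\rm Var}\,Q_1,\\
{\rm Var}\,Q^{12}&={\rm Var}\,\chi_J+2\,{\rm Var}\,Q_1+{\rm Var}\,Q_2 .
\end{aligned}
$$

Each replica can be rotated or inverted separately. Hence the $Y^{AB}_\alpha$ are centered and mutually uncorrelated, with variance $\chi/g$. Each left-hand side above is therefore a sum of fourth cumulants of the $Y$'s, plus $2\chi^2/g$ in the last line.

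The summand of $Y$ at $x$ depends only on couplings and random numbers within sup-distance $\rho=\tau+1$ of $x$. A joint cumulant of four summands vanishes unless their neighborhoods overlap in a connected cluster. Such a cluster has extent at most $8\rho\le L-2$, so it is a copy of a cluster in $\mathbb Z^3$. Each fourth cumulant of the $Y$'s is thus a constant divided by $N$. The same reasoning with two summands shows that $\chi$ is independent of $L$. Equation (9) follows.

For Eq. (10), note that $\chi_J$ is a bounded function of $K=\beta J$. Differentiating the Gaussian density of $K$ gives

$$
\beta\,\partial_\beta\chi=\Big[\chi_J\sum_e(J_e^2-1)\Big].
$$

The sum has mean zero and variance $6N$, and the Cauchy–Schwarz inequality applies. This is the Cramér–Rao argument, used in a similar spirit in Ref. [17].

Finally, suppose that $a=0$ for SG. Then $\chi_J$ is constant for almost every $K$. As $K\to0$, the Gibbs measure approaches the uniform initial law in total variation, and updates cannot increase the distance to the Gibbs measure. The constant is therefore $1$. Since

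$$
\chi_J=1+N^{-1}\sum_{x\ne y}\langle\mathbf S_x\cdot\mathbf S_y\rangle^2,
$$

we obtain $\langle\mathcal H\rangle=0$.

Now let $I\ge0$ be the relative entropy of the spin law with respect to the uniform law. Up to a constant, $\beta\langle\mathcal H\rangle+I$ is the relative entropy with respect to the Gibbs measure. It starts at zero, decreases strictly in the first heat-bath half-sweep, and never increases. Hence $\langle\mathcal H\rangle<0$, a contradiction. $\square$

The first term of Eq. (9) explains the $1/m$ law of Ref. [5] and fixes its coefficient. As $N\to\infty$, the relative deviation is $\tfrac23\{m(m-1)\}^{-1/2}$ for SG and exactly three times larger for CG.

The extrapolation to zero at $m=\infty$ is incorrect, however. A variance $a/N$ remains even when no signal can reach the boundary. With $n_s$ samples and cost $W=Nmn_s$, the variance of the mean is at least $am/W$. The error therefore cannot keep falling as $1/W$.

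## IV. Our strategy

Lemma 1 and Proposition 3 show that the leading error comes from repeating the spins. We therefore keep the period of the couplings and stop the spin signal from returning after a distance $L$.

**Glued replicas.** Take $m=8p$ with $p\ge2$. Draw one sample of period $L$ and three independent uniform signs $\epsilon_\mu$, which we regard as part of the sample. Simulate $p$ independent copies of the lattice

$$
\mathbf S_{x+2Le_\mu}=\epsilon_\mu\mathbf S_x .\tag{12}
$$

Each copy contains eight periods, labeled by $v\in\{0,L\}^3$. They play the role of eight replicas, so a sweep still costs $mN$ updates. We estimate $f$ by

$$
\hat f=\frac{1}{N}\sum_x\frac{2}{p(p-1)}\sum_{i<j}\bar O^{\,i}_x\bar O^{\,j}_x,\qquad \bar O^{\,i}_x=\frac18\sum_vO^{\,i}_{x+v},\tag{13}
$$

where $x$ runs over one period and $i,j$ label the copies.

Translation by $Le_\mu$ is a symmetry of each sample, so $\hat f$ is an unbiased estimator of $[\langle O\rangle^2]$ on this lattice. It uses $P=m(m-8)/2$ replica pairs, compared with $P=m(m-1)/2$ in the ordinary scheme.

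The random signs are needed. Without them, the path going around the doubled lattice would interfere with the direct path already at order $\beta^{2L}$.

**Fluctuating twist.** An equilibrium simulation can instead keep $\Lambda=L$ and use

$$
R_\mu=\epsilon_\mu U(\theta_\mu),\qquad d\nu(\theta)=\frac{1-\cos\theta}{2\pi}\,d\theta,\quad -\pi\le\theta\le\pi .\tag{14}
$$

Here $U(\theta)$ is a rotation about a fixed spin axis, so the three matrices commute. The signs and angles are thermal variables of each replica. Their a priori laws are uniform and $\nu$, respectively.

We choose $\nu$ because of Weyl's integration formula. For a function on $O(3)$ that is invariant under conjugation, the average over Eq. (14) equals the Haar average.

## V. Results

**Theorem 5.** *Let $k$ be given by Eq. (5).*

*(i) For glued replicas, $\Delta f=O(\beta^k)$ in equilibrium and at every time of the heat-bath dynamics.*

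*(ii) For the fluctuating twist, $\Delta f=O(\beta^k)$ in equilibrium.*

*(iii) If $|J_e|\le M$ and $4000\beta M\le1$, then $f_\infty$ converges to the infinite-volume value. In each of the above cases, uniformly in $L$ and $\tau$,*

$$
|\Delta f|\le3\cdot4^{|X|+1}\,(4000\,\beta M)^k .\tag{15}
$$

For SG, the order is $4L-2|r|_\infty$ in equilibrium and $2L$ in the dynamics. For CG along an axis, it is at least $4L-2|r|-8$ and $2L-4$, respectively.

*Proof of (i).* By Corollary 2, we need only consider a pair in which $n$ wraps the lattice of side $2L$ in some direction $\mu$.

Put the seam on an outer layer. The average over $\epsilon_\mu$ vanishes unless $n+n'$ has even multiplicity on that layer. By (b), this parity is the same on all outer layers in direction $\mu$. There are $2L-D_\mu$ of them, and $n$ uses each one. A nonzero term therefore has degree at least $4L-2D\ge k$.

*Proof of (ii).* Suppose that a nonzero term has degree below $k$ and that $n$ wraps. The $3N$ couplings are independent, so each bond in the support of $n$ contributes at least two to the degree. Remove all other bonds.

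Every odd layer is used by $n$. Otherwise we could put a seam on an empty odd layer. Changing its sign $\epsilon_\mu$ would reverse $O$ and preserve the weight, giving $c(n)=0$.

If $n$ wrapped in two directions, it would use at least $2(L-D')$ bonds, and the degree would be at least $k$. So it wraps in only one direction $\mu$. If it had two bonds in every outer layer of that direction, it would use at least $2(L-D_\mu)+D_\mu-D'_\mu$ bonds. Again the degree would be at least $k$.

Some outer layer therefore contains exactly one bond $e=\langle xy\rangle$. Put the $\mu$ seam there, and put the other two seams on empty outer layers. The twists now occur only in the factor $\exp(K_e\,\mathbf S_x\cdot R_\mu\mathbf S_y)$.

Integrate over the spins in the numerator and denominator of $\langle O\rangle$. Both integrals are invariant under conjugation of $R_\mu$, as is seen by rotating all spins in the box. We may thus replace Eq. (14) by Haar measure. But

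$$
\int_{O(3)}\exp(K_e\,\mathbf S_x\cdot R\,\mathbf S_y)\,dR=\frac{\sinh K_e}{K_e}
$$

does not depend on the spins, and it cancels in the ratio. Hence $\langle O\rangle$ is independent of $K_e$, and $c(n)=0$. This contradiction and Corollary 2 prove (ii).

*Proof of (iii).* Fix the couplings and the $R_\mu$. Let $\beta$ be complex with $|\beta|M\le1/2000$.

A heat-bath update has density $1+u$ relative to the uniform measure, where $u$ is analytic in $\beta$ and integrates to zero over the new spin. With $\eta=e^{6/2000}-1$,

$$
|u|\le\frac{2\eta}{1-\eta}<2^{-7}.
$$

Expand the product of these densities over all updates. A set of factors $u$ contributes only if each of its new spins is read by $O$ or by another factor in the set.

Exploring backward from $X$ identifies such a set of size $j$ by at most $|X|+6j$ binary choices. Since $|O|\le1$, we obtain

$$
|\langle O\rangle|\le\sum_{j\ge0}2^{|X|+6j}\,2^{-7j}=2^{|X|+1},\tag{16}
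$$

uniformly in the size and the time.

For real $\beta$, the finite system converges to equilibrium. Vitali's theorem then extends analyticity and Eq. (16) to equilibrium. It also extends them to the infinite-volume limit of $f$, because each Taylor coefficient becomes independent of the size. Schwarz's lemma, applied to $\Delta f$, proves Eq. (15) for glued replicas.

For the fluctuating twist, put $\psi_R=\ln Z(R)-\ln Z(1)$, where $Z(R)$ is the partition function at fixed twists. Applying Eq. (16) to the $3N$ bond energies shows that $\psi_R$ is analytic in the same disk, with $|\psi_R|\le L^3/40$.

A monomial with fewer than $L$ bonds leaves an empty layer in every direction. Thus $\psi_R$ vanishes to order $L$ at $\beta=0$. For $|\beta|M\le1/4000$, Schwarz's lemma gives

$$
|\psi_R|\le L^3\,2^{-L}/40\le0.1 .
$$

The twisted average $\int e^{\psi_R}\langle O\rangle_R\big/\int e^{\psi_R}$ is therefore analytic in this smaller disk, with modulus at most $1.25\cdot2^{|X|+1}$. Hence $|\Delta f|\le3\cdot4^{|X|+1}$ there. A last application of Schwarz's lemma gives Eq. (15). $\square$

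The whole axial profile benefits. Use $\hat f_{\rm SG}(r)$ for $r<L$, and zero for $r\ge L$, where $f_\infty=O(\beta^{2L})$ by (b). Every point then has systematic error $O(\beta^{2L})$, in and out of equilibrium. By Eq. (6), a periodic lattice needs side $2L$, and hence eight times as many spins, to reach this order.

It remains to check that gluing does not lose the precision gained from many replicas. Consider $\hat F=\sum_rw(r)\hat f(r)$, with $w(r)=0$ for $|r|_\infty>\ell$. This includes the cutoff integrals used to estimate correlation lengths [7].

**Theorem 6.** *For any local dynamics, any $T>0$, and $L>4(\tau+\ell+2)$, both the ordinary and the glued scheme satisfy*

$$
{\rm Var}\,\hat F=\frac1N\left(a_w+\frac{4b_w}{m}+\frac{c_w}{P}\right),\tag{17}
$$

*with the same nonnegative constants $a_w,b_w,c_w$. These do not depend on $L$ or $m$.*

*In equilibrium, and at every time of the heat-bath dynamics, Eq. (17) holds through order $\beta^j$ whenever $L>4(j+\ell+2)$.*

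*Proof.* Write $\hat F=N^{-1}\sum_xV_x$, where $V_x$ is the average over the $P$ allowed replica pairs of

$$
\Phi_x^{AB}=\sum_rw(r)\,O^A_{x,r}O^B_{x,r}.
$$

For CG, this expression is also averaged over the orientation $\mu$. It depends only on inputs within distance $\rho=\tau+\ell+1$ of $x$. Thus $V_x$ and $V_y$ are uncorrelated unless $x$ and $y$ are within $2\rho$ of each other modulo $L$.

In that case, choose nearby representatives of $x$ and $y$. The union of their neighborhoods is shorter than $L$ in every direction, and its eight translates in a glued copy are disjoint. In both schemes, the $m$ local histories are therefore independent given the couplings. Each has the law of the infinite lattice, whatever the signs $\epsilon_\mu$.

Apply Hoeffding's decomposition to $\Phi_x^{AB}$. Every replica belongs to the same number of allowed pairs, so

$$
V_x=\Phi_{0,x}+\frac2m\sum_A\Phi^A_{1,x}+\frac1P\sum_{\{A,B\}}\Phi^{AB}_{2,x}.
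$$

Terms of different types or different replica labels are uncorrelated, also between $x$ and $y$. Summing the covariances over $y$ gives Eq. (17). The constants are the variances per site of the sums of $\Phi_0$, $\Phi_1$, and $\Phi_2$, so they are nonnegative.

For the last statement, use (a). Removing all bonds farther than $j$ from the sites involved changes no coefficient through order $\beta^j$. The same proof then applies with $\tau$ replaced by $j$. $\square$

Where Eq. (17) holds, gluing multiplies the variance by at most $(m-1)/(m-8)$. For $m=72$ this is $71/64$, which raises the error bar by less than 6%.

Equation (17) also replaces the fitted term $P^{-x}$, with $1/2<x<1$, of Ref. [8] by two exact terms. At fixed cost $Nmn_s$, and for $a_w>0$, the variance of the mean is smallest at

$$
m=m_0+\sqrt{2c_w/a_w},\tag{18}
$$

up to rounding. Here $m_0=1$ for ordinary replicas and $m_0=8$ for glued ones. The optimum does not grow with the computing budget.

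## VI. Summary and discussion

The leading boundary effect in the SG correlation comes from the return of the spin signal around the lattice. The repetition of the couplings matters only at higher order. We used this separation to remove the leading effect without adding spins. Table I compares the results.

**Table I.** Order in $\beta$ of $\Delta f_{\rm SG}$ at axial distance $0<r<L$. The heat-bath entries for periodic lattices assume that $\tau$ exceeds the side.

| Boundary condition | Spins per replica | Equilibrium | Heat bath |
|---|---|---|---|
| Periodic, side $L$ [5–7] | $N$ | $2L-2r$ | $2L-2r$ |
| Periodic, side $2L$ | $8N$ | $4L-2r$ | $4L-2r$ |
| Thermal signs [9,10] | $N$ | $2L$ | – |
| Glued replicas (present) | $N$ | $\ge4L-2r$ | $\ge2L$ |
| Fluctuating twist (present) | $N$ | $\ge4L-2r$ | – |

We also found the exact form of the statistical error. It accounts for the $1/m$ behavior reported in Ref. [5], and it corrects the conclusion that the sample fluctuation disappears as $m\to\infty$.

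The results have the following limits.

- The finite-size gain is proved in the high-temperature expansion for Gaussian couplings, and uniformly in $L$ and $\tau$ for bounded couplings at sufficiently high temperature. We have not proved it near the transition.
- Theorem 5 does not cover over-relaxation, which moves spins according to the local fields even at $\beta=0$.
- The gain concerns the correlation profile, from which the correlation length is extracted. We claim none for the unweighted sum $\chi_{\rm SG}$, and we do not bound equilibration times.
- Equations (9) and (17) hold at every temperature only under the stated size conditions, which are much stronger than those used in practice. The lower bound (10) needs no size condition.

Whether $T_{\rm SG}=T_{\rm CG}$ remains open. A run with 64 or 72 replicas, as in Ref. [5], can be converted to glued replicas by changing the neighbor table and using Eq. (13). Comparing the two would test how much of the gain survives in the critical region.
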